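\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Natural}{\mathbb N}
\newcommand{\Integer}{\mathbb Z}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{$C^1$-smooth approximations of Lipschitz functions on $C(K)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a scattered compact space. We prove that every $L$-Lipschitz function on $C(K)$ can be
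approximated uniformly by $C^1$-Fr\'echet smooth functions whose Lipschitz constants are arbitrarily
close to $L$. It follows that Whitney's $C^1$ extension theorem is valid in a $C(K)$ space exactly when
$K$ is scattered. For ordinal intervals, the approximating functions can be taken $C^\infty$-smooth.
\end{abstract}

\maketitle

\section{Introduction}

A smooth partition of unity turns a continuous function on a Banach space into a nearby smooth one, but
it gives no bound on the derivative of the result. For many purposes this bound is what matters. In the
terminology of \cite{JZ}, a Banach space $X$ has property $(\mathrm{LA}_k)$ if there is a constant $C$
such that every $L$-Lipschitz function $f:X\to\Real$ is a uniform limit of $CL$-Lipschitz, $C^k$-smooth
functions. Property $(\mathrm{LA}_1)$ underlies the infinite-dimensional theory of $C^1$ extensions, which
was begun by Azagra, Fry and Keener \cite{AFK}. Jim\'enez-Sevilla and S\'anchez-Gonz\'alez \cite{JS}
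showed that it implies Whitney's $C^1$ extension theorem; see also Johanis and Zaj\'\i\v cek \cite{JZ}.

A space with $(\mathrm{LA}_1)$ has a $C^1$-smooth bump, so it is an Asplund space. The known sufficient
conditions, which are listed in \cite{JZ}, are much more restrictive. Infimal convolutions work in Hilbert
spaces \cite{LL} and in superreflexive spaces \cite{Ce}. Otherwise the main result is due to H\'ajek and
Johanis \cite{HJ2}, following \cite{F} and \cite{HJ1}: $X$ has $(\mathrm{LA}_k)$ if it admits a
bi-Lipschitz embedding into $c_0(\Gamma)$ with $C^k$-smooth coordinates. This covers the separable spaces
with a Lipschitz $C^k$-smooth bump and, for $k=1$, the subspaces of $L_p(\mu)$, $1<p<\infty$, of density
less than $\omega_\omega$ \cite{HJS}.

The Asplund $C(K)$ spaces, that is, those with $K$ scattered, are the usual testing ground for questions
on smoothness, and they are out of reach of these methods. Pelant, Holick\'y and Kalenda \cite{PHK} proved
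that already $C([0,\omega_1])$ does not embed uniformly into any $c_0(\Gamma)$. Nor can one start from a
smooth norm, since Haydon \cite{Ha1} found a scattered $K$ for which $C(K)$ has no equivalent G\^ateaux
smooth norm. Smooth partitions of unity have been constructed for ordinal intervals, trees and
$\sigma$-discrete compacta (\cite{Ha2}, \cite{Ha3}, \cite{HH}), but they do not control Lipschitz
constants. This leaves the problem of deciding which $C(K)$ spaces have $(\mathrm{LA}_1)$, and in which of
them Whitney's theorem holds. As far as we know, both questions were unanswered even for $K=[0,\omega_1]$.

We answer both of them completely. Our main result says that, for $k=1$, the space $c_0(\Gamma)$ in the
theorem of H\'ajek and Johanis may be replaced by any $C(K)$ with $K$ scattered, and that the constant
may be taken arbitrarily close to the distortion of the embedding. Thus every closed subspace of such a
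$C(K)$ has $(\mathrm{LA}_1)$ with every constant $C>1$. For $k\geq2$ we obtain the same under an
additional condition, which is also necessary, and which we verify for ordinal intervals and $k=\infty$.
We do not decide whether this condition holds for all scattered $K$, nor whether every Asplund space has
$(\mathrm{LA}_1)$.

Our construction shares an idea with the work of H\'ajek and Proch\'azka on LUR norms \cite{HP}. In order to glue
an infinite equi-Lipschitz family of smooth functions, one does not need the family to take values in
$c_0(\Gamma)$. It is enough that at each point finitely many members be separated from the others by a
gap, and the gap can be manufactured by a small perturbation. We manufacture two gaps. First, we round the
constants in McShane's formula. The value of the resulting function at $x$ is then carried by a single
point of $K$, and all points that come later in a suitable well-ordering miss it by a positive amount.
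Second, we patch the pieces so obtained with tolerances each of which exceeds the sum of all later ones.
The patching needs smooth cut-off functions. For $k=1$ we obtain them as a fixed point of the
construction itself.

Some ingredients are borrowed. The choice of the last point of a compact set goes back to
Talagrand \cite{Ta} and Haydon \cite{Ha2}, and the passage from a well-ordering to countably many discrete
families is that of Stone \cite{St}. Decreasing weights are used to secure local finiteness in \cite{HT}.
Lemma~\ref{l:ordinal} is a Lipschitz version of the scheme of Toru\'nczyk \cite{To} and Haydon \cite{Ha2}.

Section~\ref{s:Prelim} collects the definitions and three elementary lemmas. In Section~\ref{s:Main} we
state the theorem, derive its consequences, and reduce its proof to three constructions. These are carried
out in Sections~\ref{s:G}, \ref{s:P} and~\ref{s:b}.

\section{Preliminaries}\label{s:Prelim}

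Banach spaces are real, compact spaces are Hausdorff and non-empty, and $C(K)$ carries the supremum norm.
Derivatives are Fr\'echet derivatives, and $k\in\Natural\cup\set{\infty}$. We write $B(x,r)$ for an open
ball, $\Lip u$ for the Lipschitz constant of $u$, and $\supp u$ for the closure of $\set{u\neq0}$.

\begin{defn}
Let $u$ be a real function which is Lipschitz near a point $x\in X$. We put
\[
\lip(u,x):=\inf_{r>0}\Lip\left(u\upharpoonright_{B(x,r)}\right),\qquad
\delta(u,x):=\inf_{\varphi\in X^*}\lip(u-\varphi,x).
\]
\end{defn}

Both quantities are seminorms in $u$, and $\delta(u,x)\leq\lip(u,x)$. If $u$ is $C^1$-smooth near $x$,
then the mean value inequality gives $\lip(u,x)=\norm{u'(x)}$ and $\delta(u,x)=0$.

\begin{lem}\label{l:local}
Let $u:X\to\Real$ be locally Lipschitz.
\begin{enumerate}
\item[(a)] If $\lip(u,x)\leq L$ for all $x\in X$, then $u$ is $L$-Lipschitz.
\item[(b)] If $\delta(u,x)=0$ for all $x\in X$, then $u$ is $C^1$-smooth.
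\end{enumerate}
\end{lem}
\begin{proof}
For (a), cover a given segment by finitely many balls on which $u$ is $(L+\eps)$-Lipschitz.

For (b), fix $x$ and take $\varphi_i\in X^*$ with $\lip(u-\varphi_i,x)\to0$. Since
$\norm{\varphi_i-\varphi_j}=\lip(\varphi_i-\varphi_j,x)$, these functionals converge to some $\varphi$,
and $\lip(u-\varphi,x)=0$. Hence $u'(x)=\varphi$. So $u$ is differentiable everywhere. If $u-\varphi$ is
$\eps$-Lipschitz on $B(x,r)$, then $\norm{u'(z)-\varphi}\leq\eps$ for $z\in B(x,r)$. Thus $u'$ is
continuous at $x$.
\end{proof}

\begin{lem}\label{l:chain}
Let $\Theta:\Real^m\to\Real$ be $C^1$-smooth and let $u_1,\ldots,u_m$ be Lipschitz near $x$. Put
$v:=\Theta(u_1,\ldots,u_m)$ and $c_i:=\partial_i\Theta(u_1(x),\ldots,u_m(x))$. Then
\[
\lip(v,x)\leq\sum_{i=1}^m\abs{c_i}\lip(u_i,x)\qquad\mbox{and}\qquad
\delta(v,x)\leq\sum_{i=1}^m\abs{c_i}\delta(u_i,x).
\]
\end{lem}
\begin{proof}
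The function $t\mapsto\Theta(t)-\sum c_it_i$ has arbitrarily small Lipschitz constant on small balls
around $(u_1(x),\ldots,u_m(x))$. Therefore $\lip(v-\sum c_iu_i,x)=0$. Both estimates now follow from the
triangle inequality.
\end{proof}

Recall that $K$ is \emph{scattered} if each of its non-empty subsets has a relatively isolated point.

\begin{lem}\label{l:order}
A scattered compact space $K$ has a one-to-one transfinite enumeration $K=\set{s_\alpha:\alpha<\nu}$ such
that all the sets $K_\alpha:=\set{s_\beta:\alpha\leq\beta<\nu}$ are closed. Every non-empty closed set
$Z\subset K$ then contains a point of largest index.
\end{lem}
\begin{proof}
As long as $K_\alpha=K\setminus\set{s_\beta:\beta<\alpha}$ is non-empty, let $s_\alpha$ be an isolated
point of it. By transfinite induction, each $K_\alpha$ is closed. The non-empty sets of the form
$Z\cap K_\alpha$ form a chain of compact sets, so they have a common point $s_\beta$. As
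$s_\beta\notin K_{\beta+1}$, the set $Z\cap K_{\beta+1}$ is empty.
\end{proof}

\begin{defn}\label{d:piecewise}
A function $G:X\to\Real$ is \emph{piecewise $C^k$-smooth with constant $D$} if it is $D$-Lipschitz and
there are, for $n\in\Natural$, non-empty sets $F_n$ which cover $X$, numbers $r_n>0$, and $C^k$-smooth
functions $h_n$ on
\[
W_n:=\set{x\in X:\dist(x,F_n)<3r_n}
\]
such that $\norm{h_n'}\leq D$ on $W_n$ and $h_n=G$ on $F_n$.
\end{defn}

\begin{defn}\label{d:cutoffs}
We say that $X$ \emph{has $C^k$-smooth cut-offs} if for every open set $W\subset X$ there are Lipschitz,
$C^k$-smooth functions $b_m:X\to[0,1]$, $m\in\Natural$, such that $\supp b_m\subset W$ and the interiors
of the sets $\set{b_m=1}$ cover $W$.
\end{defn}

No bound on $\Lip b_m$ is required here. Every space with $(\mathrm{LA}_k)$ has $C^k$-smooth cut-offs.
Indeed, if $W\neq X$, approximate $\dist(\cdot,X\setminus W)$ within $1/m$ by a Lipschitz $C^k$-smooth
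function, and compose the result with a smooth function $\Real\to[0,1]$ which equals $0$ below $2/m$ and
$1$ above $3/m$.

\section{Main Result}\label{s:Main}

\begin{thm}\label{t:main}
Let $X$ be a Banach space, let $K$ be a scattered compact space, and let $D\geq1$. Suppose that
$\Phi:X\to C(K)$ satisfies
\begin{equation}\label{e:embedding}
\norm{x-y}\leq\norm{\Phi(x)-\Phi(y)}_\infty\leq D\norm{x-y}\qquad\mbox{for all }x,y\in X,
\end{equation}
and that each coordinate $\Phi_s:x\mapsto\Phi(x)(s)$, $s\in K$, is $C^k$-smooth. If $k\geq2$, suppose
also that $X$ has $C^k$-smooth cut-offs.

Then for every $L$-Lipschitz function $f:X\to\Real$ and every $\eps>0$ there is a $C^k$-smooth function
$g:X\to\Real$ such that
\[
\sup_{x\in X}\abs{f(x)-g(x)}\leq\eps\qquad\mbox{and}\qquad\Lip g\leq DL+\eps.
\]
\end{thm}

Let $A\subset X$ be closed. A function $f:A\to\Real$ satisfies \emph{Whitney's condition} if there is a
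continuous map $w:A\to X^*$ such that, for all $a\in A$ and $\eps>0$, the function $f-w(a)$ is
$\eps$-Lipschitz on a neighborhood of $a$ in $A$. The restriction of any $C^1$-smooth function on $X$
satisfies it. Our first corollary solves the problem described in the Introduction.

\begin{cor}\label{c:CK}
For a compact space $K$ and $X=C(K)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $K$ is scattered.
\item[(ii)] For every $L$-Lipschitz $f:X\to\Real$ and every $\eps>0$ there is an $(L+\eps)$-Lipschitz,
$C^1$-smooth $g:X\to\Real$ with $\abs{f-g}\leq\eps$.
\item[(iii)] Every function on a closed subset of $X$ which satisfies Whitney's condition extends to a
$C^1$-smooth function on $X$.
\end{enumerate}
If $K$ is scattered, then {\rm(ii)} and {\rm(iii)} hold in every closed subspace $X$ of $C(K)$, and every
$C^1$-smooth function on such a subspace extends to a $C^1$-smooth function on $C(K)$.
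\end{cor}
\begin{proof}
If $K$ is scattered and $X$ is a closed subspace of $C(K)$, we get (ii) by applying Theorem~\ref{t:main}
to the inclusion map, with $k=1$ and $D=1$.

In a Banach space with $(\mathrm{LA}_1)$, statement (iii) holds by \cite[Theorem~A.2]{JS} (see \cite{JZ}
for this formulation), and every $C^1$-smooth function on a closed subspace has a $C^1$-smooth extension
by \cite[Theorem~1.1]{JS}. This gives (ii)$\Rightarrow$(iii) and the remaining assertions about subspaces.

Finally assume (iii). Let $A:=\set{0}\cup\set{x:\norm{x}\geq1}$, and let $f$ be $1$ at the origin and $0$
elsewhere on $A$. Whitney's condition holds with $w=0$, and an extension of $f$ is a $C^1$-smooth bump.
Hence $C(K)$ is Asplund \cite[Theorem~II.5.3]{DGZ}, and so $K$ is scattered \cite[Lemma~VI.8.3]{DGZ}.
\end{proof}

\begin{cor}\label{c:ordinal}
Let $\mu$ be an ordinal and $X=C([0,\mu])$. Then the function $g$ in Corollary~\ref{c:CK}\,{\rm(ii)} can
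be chosen $C^\infty$-smooth. Moreover, for every $C^1$-smooth $f:X\to\Real$ and every continuous
$\eta:X\to(0,\infty)$ there is a $C^\infty$-smooth $g$ with $\abs{f-g}<\eta$ and $\norm{f'-g'}<\eta$.
\end{cor}
\begin{proof}
By Lemma~\ref{l:ordinal} below, $X$ has $C^\infty$-smooth cut-offs. So Theorem~\ref{t:main} applies to the
identity map with $k=\infty$. The second assertion holds in every space with $(\mathrm{LA}_\infty)$, by
\cite[Theorem~7.86]{HJ3}.
\end{proof}

Since $\Phi$ need not be linear, the theorem also reaches spaces such as $C(K,\ell_2)$.

\begin{cor}
Let $K$ be a scattered compact space and let $Y$ be a Banach space with separable dual. Then every closed
subspace $X$ of $C(K,Y)$ has $(\mathrm{LA}_1)$ and satisfies Corollary~\ref{c:CK}\,{\rm(iii)}.
\end{cor}
\begin{proof}
The space $Y$ has an equivalent $C^1$-smooth norm \cite[Theorem~II.3.1]{DGZ}, hence a Lipschitz
$C^1$-smooth bump. By \cite[Corollary~7.65]{HJ3} there is a bi-Lipschitz embedding $\psi:Y\to c_0$ with
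$C^1$-smooth coordinates. On the scattered compact space $K\times(\Natural\cup\set{\infty})$ put
$\Phi(x)(s,n):=\psi(x(s))(n)$ and $\Phi(x)(s,\infty):=0$. The function $\Phi(x)$ is continuous because
$\psi\circ x:K\to c_0$ is. A multiple of $\Phi$ satisfies the assumptions of Theorem~\ref{t:main} with
$k=1$. Statement (iii) follows as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By scaling we may assume that $L=1$. We pass from $f$ to $g$ through an intermediate function $G$, using
three facts.
\begin{enumerate}
\item[a)] Every $1$-Lipschitz function on $X$ is a uniform limit of functions $G$ which are piecewise
$C^k$-smooth with constant $D$ (Lemmas~\ref{l:rounding} and~\ref{l:pieces}).
\item[b)] The pieces of $G$ can be patched, by means of cut-off functions $b_n$, into a function $P$ which
is as smooth as the $b_n$ and has almost the same values and Lipschitz bound as $G$
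(Lemma~\ref{l:patch}).
\item[c)] For $k=1$, statement a) implies that $X$ has $C^1$-smooth cut-offs (Lemma~\ref{l:fixed}).
\end{enumerate}
So $X$ has $C^k$-smooth cut-offs, by c) or by assumption. By a), choose $G$ with $\abs{f-G}\leq\eps/2$,
together with $F_n$, $W_n$, $h_n$ as in Definition~\ref{d:piecewise}. For each $n$ let $(b_{n,m})_m$ be
cut-offs for $W_n$. The sets $F_{n,m}:=F_n\cap\operatorname{int}\set{b_{n,m}=1}$ cover $X$. Arrange thequadruples $(F_{n,m},W_n,h_n,b_{n,m})$ in a single sequence $(\tilde F_i,\tilde W_i,\tilde h_i,\tilde b_i)$,
and choose $\eps_i>0$ such that
\[
\eps_{i+1}\leq\eps_i/8\qquad\mbox{and}\qquad 2\sum_{i}\eps_i\,(1+\Lip\tilde b_i)\leq\eps/2.
\]
For these data, Lemma~\ref{l:patch} yields a $C^k$-smooth function $g:=P$ with $\abs{g-G}\leq\eps/2$ and
$\Lip g\leq D+\eps/2$.
\end{proof}

\section{About $G$}\label{s:G}

In this section $X$, $K$ and $\Phi$ are as in Theorem~\ref{t:main}; cut-offs are not used. We replace $K$
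by $K\times\set{-1,1}$, with coordinates $\Phi_{(s,\sigma)}:=\sigma\Phi_s$. Then \eqref{e:embedding} shows
that each $\Phi_s$ is $D$-Lipschitz and that
\begin{equation}\label{e:onesided}
\max_{s\in K}\left(\Phi_s(x)-\Phi_s(y)\right)\geq\norm{x-y}\qquad\mbox{for all }x,y\in X.
\end{equation}

Let $f:X\to\Real$ be $1$-Lipschitz and let $\eps>0$. For $y\in X$ and $s\in K$, let $c(y,s)$ be the least
element of $\eps\Integer$ which is not smaller than $f(y)-\Phi_s(y)$. We define
\[
G(x):=\inf_{y\in X}\ \sup_{s\in K}\ \left(\Phi_s(x)+c(y,s)\right).
\]
Without the rounding, this formula would return $f$.

\begin{lem}\label{l:rounding}
The function $G$ is $D$-Lipschitz and $f\leq G\leq f+\eps$. For every $x\in X$ there is $s\in K$ such that
$G(x)-\Phi_s(x)\in\eps\Integer$.
\end{lem}
\begin{proof}
By \eqref{e:onesided}, for all $x,y\in X$ we have
\[
\sup_{s\in K}\left(\Phi_s(x)+c(y,s)\right)\geq f(y)+\norm{x-y}\geq f(x).
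\]
For $y=x$, the supremum is at most $f(x)+\eps$. Hence $f\leq G\leq f+\eps$. Suprema and infima of
$D$-Lipschitz functions are $D$-Lipschitz when they are finite, so $G$ is $D$-Lipschitz.

Fix $x$. The set $V:=\set{\Phi_s(x):s\in K}+\eps\Integer$ is the sum of a compact set and a closed set, so
it is closed in $\Real$. It contains all the numbers $\Phi_s(x)+c(y,s)$. Therefore it contains their
supremum over $s$, for each $y$, and also the infimum of these suprema, which is $G(x)$.
\end{proof}

The next lemma is the only place where $K$ needs to be scattered.

\begin{lem}\label{l:pieces}
The function $G$ is piecewise $C^k$-smooth with constant $D$.
\end{lem}
\begin{proof}
Enumerate $K$ as in Lemma~\ref{l:order}. For $\alpha<\nu$ we introduce the gap
\[
\gamma_\alpha(x):=\inf\set{\dist\left(G(x)-\Phi_s(x),\eps\Integer\right):s\in K_{\alpha+1}},
\]
where $\inf\emptyset=+\infty$. If $K_{\alpha+1}\neq\emptyset$, then $\gamma_\alpha$ is $2D$-Lipschitz. For
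$m\in\Natural$ and $j\in\Integer$ put
\[
E_{m,j,\alpha}:=\set{x\in X:G(x)=\Phi_{s_\alpha}(x)+j\eps\mbox{ and }\gamma_\alpha(x)\geq1/m}.
\]

These sets cover $X$. Indeed, fix $x$. The function $s\mapsto\dist(G(x)-\Phi_s(x),\eps\Integer)$ is
continuous on $K$, and it has a zero by Lemma~\ref{l:rounding}. Let $s_\alpha$ be its zero of largest
index. The function is positive on the compact set $K_{\alpha+1}$, so $\gamma_\alpha(x)>0$. Hence
$x\in E_{m,j,\alpha}$ for some $m$ and $j$.

Now fix $m$ and $j$. Let $\alpha<\beta$, $x\in E_{m,j,\alpha}$ and $z\in E_{m,j,\beta}$. Then
$\gamma_\alpha(x)\geq1/m$, whereas $\gamma_\alpha(z)=0$ because $s_\beta\in K_{\alpha+1}$. Consequently
\[
\norm{x-z}\geq\frac1{2Dm}.
\]
Put $r:=1/(12Dm)$ and $F:=\bigcup_{\alpha<\nu}E_{m,j,\alpha}$. By the last estimate, the set
$W:=\set{\dist(\cdot,F)<3r}$ is the disjoint union of the open $3r$-neighborhoods of the sets
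$E_{m,j,\alpha}$. Define $h:=\Phi_{s_\alpha}+j\eps$ on the neighborhood of $E_{m,j,\alpha}$. Then $h$ is
$C^k$-smooth on $W$, $\norm{h'}\leq D$, and $h=G$ on $F$.

There are countably many pairs $(m,j)$. It remains to list the triples $(F,r,h)$ with $F\neq\emptyset$ in
a sequence, with repetitions if necessary.
\end{proof}

\section{About $P$}\label{s:P}

Here $X$ is an arbitrary Banach space and $G:X\to\Real$ is $D$-Lipschitz. Suppose that for each
$n\in\Natural$ we are given
\begin{itemize}
\item a set $F_n$ and an open set $W_n\supset F_n$, where $\bigcup_nF_n=X$;
\item a $C^k$-smooth function $h_n:W_n\to\Real$ with $\norm{h_n'}\leq D$ and $h_n=G$ on $F_n$;
\item a number $\eps_n>0$, where $\eps_{n+1}\leq\eps_n/8$;
\item a Lipschitz function $b_n:X\to[0,1]$ with $\supp b_n\subset W_n$ and $b_n=1$ on a neighborhood of
$F_n$.
\end{itemize}
No smoothness of $b_n$ is assumed for the moment.

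Fix a $C^\infty$-smooth $\kappa:\Real\to[-2,2]$ such that $0\leq\kappa'\leq1$ and $\kappa(t)=t$ for
$\abs t\leq1$, and put $\kappa_n(t):=\eps_n\kappa(t/\eps_n)$. For a function $u$ we define, pointwise,
\[
T_nu:=\begin{cases}u+b_n\,\kappa_n(h_n-u)&\mbox{on }W_n,\\ u&\mbox{on }X\setminus\supp b_n.\end{cases}
\]
The two open sets cover $X$, and the formulas agree where both apply. The operation $T_n$ moves $u$ towards
$h_n$, by at most $2\eps_n$. Finally, we set
\[
P:=\lim_{N\to\infty}T_1T_2\cdots T_N\,G.
\]
Note the order: the finest correction is applied first.

\begin{lem}\label{l:patch}
The limit $P$ exists at every point, and it has the following properties.
\begin{enumerate}
\item[(P1)] $\abs{P-G}\leq2\sum_n\eps_n$.
\item[(P2)] If all the functions $b_n$ are $C^k$-smooth, then so is $P$.
\item[(P3)] $P$ is locally Lipschitz, and $\Lip P\leq D+2\sum_n\eps_n\Lip b_n$.
\item[(P4)] $\delta(P,x)\leq2\sum_n\eps_n\,\delta(b_n,x)$ for every $x\in X$.
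\item[(P5)] If $\bar P$ is built from another admissible sequence $(\bar b_n)$, the remaining data being
the same, then $\abs{P-\bar P}\leq2\sum_n\eps_n\abs{b_n-\bar b_n}$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $x\in X$, and choose $n$ with $x\in F_n$. There is an open neighborhood $U\subset W_n$ of $x$ on which
$b_n=1$ and $\abs{h_n-G}<\eps_n/2$. Let $N\geq n$ and $u:=T_{n+1}\cdots T_NG$. Then
\[
\abs{u-G}\leq2\sum_{j>n}\eps_j\leq\tfrac27\,\eps_n.
\]
So $\abs{h_n-u}<\eps_n$ on $U$, and therefore $T_nu=h_n$ on $U$. Thus the sequence defining $P$ is
eventually constant on $U$, and
\begin{equation}\label{e:finite}
P=T_1\cdots T_{n-1}h_n\qquad\mbox{on }U.
\end{equation}
Observe that $G$ has disappeared from this formula. It shows that $P$ exists, that it is locally
Lipschitz, and that (P2) holds. Property (P1) follows from $\abs{T_ju-u}\leq2\eps_j$.

On $W_j$ we have $T_ju=\Theta_j(u,h_j,b_j)$, where $\Theta_j(t,h,b):=t+b\,\kappa_j(h-t)$. The partial
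derivatives of $\Theta_j$ are
\[
1-b\,\kappa_j'(h-t),\qquad b\,\kappa_j'(h-t),\qquad\kappa_j(h-t).
\]
For $b\in[0,1]$, the first two are non-negative and add up to $1$, while the third is at most $2\eps_j$ in
absolute value. Let $u$ be Lipschitz near $x$. If $x\in W_j$, then Lemma~\ref{l:chain} gives
\begin{align*}
\lip(T_ju,x)&\leq\max\set{\lip(u,x),D}+2\eps_j\Lip b_j,\\
\delta(T_ju,x)&\leq\delta(u,x)+2\eps_j\,\delta(b_j,x).
\end{align*}
If $x\notin W_j$, then $T_ju=u$ near $x$ and these estimates are trivial. We apply them to
\eqref{e:finite} for $j=n-1,\ldots,1$, starting from $\lip(h_n,x)\leq D$ and $\delta(h_n,x)=0$. This
proves (P4) and, by Lemma~\ref{l:local}\,(a), also (P3).

The same bounds on the partial derivatives show that
\[
\abs{T_ju-\bar T_j\bar u}\leq\abs{u-\bar u}+2\eps_j\abs{b_j-\bar b_j},
\]
where $\bar T_j$ is defined with $\bar b_j$ in place of $b_j$. Iterating and passing to the limit, we
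obtain (P5).
\end{proof}

\section{About $b$}\label{s:b}

To produce a smooth cut-off, we would like to smooth a distance function by Lemma~\ref{l:patch}, which in
turn requires smooth cut-offs. For $k=1$ this circle can be closed. By (P4) and (P5), the cut-offs that go
in have only a small influence on the one that comes out.

\begin{lem}\label{l:fixed}
Let $X$ be a Banach space and $D\geq1$. Suppose that every $1$-Lipschitz function on $X$ is a uniform
limit of functions which are piecewise $C^1$-smooth with constant $D$. Then $X$ has $C^1$-smooth cut-offs.
\end{lem}
\begin{proof}
Put $M:=3(D+1)$. Let $\mathcal B$ be the set of all families $b=(b_{F,r})$, indexed by the non-empty sets
$F\subset X$ and the numbers $r>0$, such that each $b_{F,r}:X\to[0,1]$ is $(M/r)$-Lipschitz and
\[
b_{F,r}(x)=1\ \mbox{ if }\dist(x,F)\leq r,\qquad b_{F,r}(x)=0\ \mbox{ if }\dist(x,F)\geq2r.
\]
The set $\mathcal B$ is non-empty, as we see by truncating the functions $2-\dist(\cdot,F)/r$. It is
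complete in the metric
\[
d(b,\bar b):=\sup_{F,r}\ \sup_{x\in X}\abs{b_{F,r}(x)-\bar b_{F,r}(x)}.
\]
We are going to define a contraction $S:\mathcal B\to\mathcal B$.

For each pair $(F,r)$ we make the following choices, once and for all. We take a function $G$, piecewise
$C^1$-smooth with constant $D$, such that $\abs{G-\dist(\cdot,F)}\leq r/8$. We take corresponding $F_n$,
$r_n$, $W_n$, $h_n$ as in Definition~\ref{d:piecewise}. Then we take $\eps_n>0$ such that
\begin{equation}\label{e:weights}
\eps_{n+1}\leq\frac{\eps_n}8,\qquad2\sum_n\eps_n\leq\frac r8,\qquad2\sum_n\frac{\eps_n}{r_n}\leq\frac1M.
\end{equation}
None of these choices involves an element of $\mathcal B$.

Let $b\in\mathcal B$. The functions $b_n:=b_{F_n,r_n}$ are admissible in Section~\ref{s:P}, since
$b_n=1$ on the $r_n$-neighborhood of $F_n$ and $\supp b_n\subset\set{\dist(\cdot,F_n)\leq2r_n}\subset W_n$.
Let $P^b_{F,r}$ be the resulting function $P$. By (P1), (P3) and \eqref{e:weights},
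\begin{equation}\label{e:Pb}
\abs{P^b_{F,r}-\dist(\cdot,F)}\leq r/4\qquad\mbox{and}\qquad\Lip P^b_{F,r}\leq D+1.
\end{equation}
Fix a $C^\infty$-smooth $\chi:\Real\to[0,1]$ with $\abs{\chi'}\leq3$ which equals $1$ on $(-\infty,5/4]$
and $0$ on $[7/4,\infty)$. We define
\[
(Sb)_{F,r}:=\chi\left(P^b_{F,r}/r\right).
\]
It follows from \eqref{e:Pb} and the choice of $M$ that $Sb\in\mathcal B$. By (P5) and \eqref{e:weights},
\[
\abs{(Sb)_{F,r}-(S\bar b)_{F,r}}\leq\frac3r\cdot2\sum_n\eps_n\,d(b,\bar b)\leq\frac38\,d(b,\bar b).
\]
Hence $S$ has a fixed point $b$.

We claim that all the members of $b$ are $C^1$-smooth. Put
\[
\Delta:=\sup_{F,r}\ \sup_{x\in X}\ r\,\delta(b_{F,r},x).
\]
Since $b_{F,r}$ is $(M/r)$-Lipschitz, $\Delta\leq M<\infty$. Using $b=Sb$, Lemma~\ref{l:chain}, (P4) and
\eqref{e:weights}, we get for all $F$, $r$ and $x$ that
\[
r\,\delta(b_{F,r},x)\leq3\,\delta(P^b_{F,r},x)\leq3\cdot2\sum_n\eps_n\frac{\Delta}{r_n}
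\leq\frac{3\Delta}M\leq\frac\Delta2.
\]
So $\Delta=0$, and the claim follows from Lemma~\ref{l:local}\,(b).

Now let $W\subset X$ be open. If $W=X$, the constant $1$ is a cut-off. Otherwise put
$A_m:=\set{x:\dist(x,X\setminus W)\geq3/m}$. We take $b_{A_m,1/m}$ as the $m$-th cut-off, or the zero
function if $A_m$ is empty. It is supported in $W$ and equals $1$ near $A_m$, and the sets $A_m$ cover $W$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}. Since Lemmas~\ref{l:patch} and~\ref{l:fixed} do not
involve $K$, we have in fact shown that an arbitrary Banach space has $(\mathrm{LA}_1)$ as soon as it
satisfies the assumption of Lemma~\ref{l:fixed}.

The fixed point argument controls first derivatives only. On ordinal intervals, cut-offs of infinite
smoothness can be written down directly.

\begin{lem}\label{l:ordinal}
For every ordinal $\mu$, the space $X=C([0,\mu])$ has $C^\infty$-smooth cut-offs.
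\end{lem}
\begin{proof}
For $\alpha<\mu$, let $e_\alpha\in X$ be the indicator function of $(\alpha,\mu]$, and put
$\tau_\alpha(x):=x(\alpha+1)-x(\alpha)$. For every $x\in X$ and $q>0$ the set
$\set{\alpha:\abs{\tau_\alpha(x)}\geq q}$ is finite. Indeed, if it contained a strictly increasing
sequence $(\alpha_i)$, then $(\alpha_i)$ and $(\alpha_i+1)$ would have the same limit, contrary to the
continuity of $x$.

Moreover, $x$ lies in the closed linear span of $\set{1}\cup\set{e_\alpha:\tau_\alpha(x)\neq0}$. To see
this, note that the linear span is an algebra. If it does not separate two points $\beta<\beta'$, then
$\tau_\alpha(x)=0$ for $\beta\leq\alpha<\beta'$, and so $x(\beta)=x(\beta')$ by transfinite induction.
Hence the Stone--Weierstrass theorem applies.

By \cite{Ta} and \cite{Ha2}, $X$ has an equivalent $C^\infty$-smooth norm $\abs\cdot_0$. Balls will refer
to this norm. Fix a $C^\infty$-smooth $\vartheta:\Real\to[0,1]$ which equals $0$ on $(-\infty,1]$ and $1$
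on $[2,\infty)$. Let $W\subset X$ be open. Our cut-offs will be indexed by the countably many tuples
$p=(n,a_0,\ldots,a_n,q,r)$, where $n\geq0$ is an integer, the other entries are rational, and $q,r>0$.

Fix $p$. Let $I_p$ be the set of all tuples $\bar\alpha=(\alpha_1,\ldots,\alpha_n)$ with
$\alpha_1<\dots<\alpha_n<\mu$ such that the closed ball of radius $2r$ around
$y_{\bar\alpha}:=a_0+\sum_{j=1}^na_je_{\alpha_j}$ is contained in $W$. If $I_p$ is empty, put $b_p:=0$.
Otherwise define, for $\bar\alpha\in I_p$,
\[
\xi_{\bar\alpha}(x):=\left(1-\vartheta\left(\frac{\abs{x-y_{\bar\alpha}}_0}r\right)\right)
\prod_{j=1}^n\vartheta\left(\frac{\abs{\tau_{\alpha_j}(x)}}q\right).
\]
These functions are $C^\infty$-smooth and equi-Lipschitz, and they vanish outside $W$. On a small ball
around any point $x$, the function $\xi_{\bar\alpha}$ vanishes unless $\abs{\tau_{\alpha_j}(x)}\geq q/2$
for all $j$. This leaves only finitely many $\bar\alpha$. So $\xi:=(\xi_{\bar\alpha})$ is a Lipschitz,
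$C^\infty$-smooth map of $X$ into $c_0(I_p)$. Take an equivalent $C^\infty$-smooth norm
$N\geq3\norm\cdot_\infty$ on $c_0(I_p)$ \cite[Theorem~V.1.5]{DGZ}, and put
\[
b_p:=\vartheta\circ N\circ\xi.
\]
Then $b_p$ is Lipschitz and $C^\infty$-smooth, and $\supp b_p\subset\set{N\circ\xi\geq1}\subset W$.

Finally, let $x\in W$. Choose a rational $r>0$ such that the closed ball of radius $3r$ around $x$ is
contained in $W$. Choose $y=a_0+\sum_{j=1}^na_je_{\alpha_j}$, with rational coefficients and
$\alpha_1<\dots<\alpha_n$, such that $\abs{x-y}_0\leq r$ and $\tau_{\alpha_j}(x)\neq0$ for all $j$. Then
choose a rational $q>0$ with $2q\leq\abs{\tau_{\alpha_j}(x)}$ for all $j$. For the corresponding $p$ we
have $\bar\alpha\in I_p$ and $\xi_{\bar\alpha}(x)=1$. Hence $N(\xi(x))\geq3$, and $b_p=1$ on a
neighborhood of $x$.
\end{proof}

\end{document}
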